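# A short proof of the small model theorem for Maslov's class K̄ with an equivalence relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiuk recently proved that conjunctions of sentences from Maslov's class $\overline{\mathrm K}$, with one built-in equivalence relation, have the doubly exponential model property and a 2-NExpTime-complete satisfiability problem. We prove the model property by a direct construction that needs one short lemma and one strategy-copying argument. It uses no Skolemisation, satisfiability certificates or probability. The same construction gives the exponential model property when there is no equivalence relation.

## 1. Introduction

### The logic

Formulas may contain constants and relation symbols of any arity, but no equality and no other function symbols. In prenex form, a sentence of $\overline{\mathrm K}$ is

$$\forall x_1\dots\forall x_k\;Q_{k+1}x_{k+1}\dots Q_mx_m\;\psi \qquad(0\le k\le m),\tag{1}$$

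where $\psi$ is quantifier-free and each of its atoms is of one of three kinds:

- **(i)** it has at most one variable;
- **(ii)** its variables are exactly $x_1,\dots,x_k$;
- **(iii)** its innermost quantified variable is existential.

The usual definition allows any sentence in negation normal form whose atoms are of these kinds, where $x_1,\dots,x_k$ are universal variables quantified outside the scope of every existential quantifier. Pulling out these $k$ quantifiers first, and then the others from left to right, gives the form (1). This adds no atoms or quantifiers.

The class $\overline{\mathrm{DK}}$ consists of finite conjunctions of $\overline{\mathrm K}$-sentences, each with its own $k$ and $m$. In $\overline{\mathrm K}+E$ and $\overline{\mathrm{DK}}+E$, a distinguished binary symbol $E$ must be interpreted as an equivalence relation. In the upper bound we even allow $E$ to be used freely, so there is a fourth kind of atom:

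- **(iv)** its relation symbol is $E$.

**Theorem 1.**

(a) *Every satisfiable $\overline{\mathrm{DK}}+E$ sentence of length $n$ has a model of size $2^{O(n2^n)}$. Satisfiability for $\overline{\mathrm K}+E$ and for $\overline{\mathrm{DK}}+E$ is 2-NExpTime-complete.*

(b) *Every satisfiable $\overline{\mathrm{DK}}$ sentence of length $n$ has a model of size $2^{O(n^2)}$. Satisfiability for $\overline{\mathrm K}$ and for $\overline{\mathrm{DK}}$ is NExpTime-complete.*

### Previous work

Maslov [10] proved that $\overline{\mathrm K}$ is decidable, and Hustadt and Schmidt [8] gave a resolution procedure for $\overline{\mathrm{DK}}$. Fiuk, Kieroński and Michielini [4] proved (b), with the optimal size bound $2^{O(n\log n)}$. They used specially designed satisfiability games and paradoxical tournaments.

Fiuk [3] proved the doubly exponential model property and the complexity result in (a), and simplified the proof of (b). To our knowledge, his is the only previous proof of (a). It has the following steps.

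1. Remove quantifier alternation by a relational Skolemisation.
2. Expand the sentence over all equality patterns of variables and constants.
3. Characterise satisfiability by certain sets of "outer-types".
4. Transform such a set three times: reduce its 1-types, symmetrise it, and discard equivalence classes.
5. Build a random model, following Gurevich and Shelah [7] and Goldfarb [6].

### What is new

Our contribution is the proof of the model bounds, which is contained in Sections 2–4 and relies on no outside result.

Given a model $\mathfrak A$, we define a finite structure whose relations are pulled back from $\mathfrak A$, using a separate map for each set of elements. The existential player then wins the ordinary evaluation game by copying her strategy from $\mathfrak A$. She keeps an actual play in $\mathfrak A$ throughout, so alternation costs nothing. The maps need not be injective, so repeated elements need no special treatment. The equivalence relation requires work only in Lemma 2.

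The bound in (a) is also somewhat smaller than the one obtained in [3], which is $2^{2^{O(s^2)}}$ in the length $s$ of the Skolemised sentence.

Section 5 derives the complexity statements. Its lower bounds follow known ideas and are included for completeness. Section 6, which is not needed for Theorem 1, shows that a small change recovers the optimal bound of [4].

Several ideas come from earlier work. Letting one dominating element decide the facts about a set is the role of the tournaments in [4]. Elements that store a bounded history and a fresh tag are in the spirit of Rosati's finite chase [11, 1]. Keeping boundedly many classes of each "profile" is a standard back-and-forth device, also used in [3].

## 2. Names and views

Fix a conjunction $\varphi$ of sentences of the form (1), all written with the variables $x_1,x_2,\dots$, and fix a model $\mathfrak A\models\varphi$. For part (b), interpret $E$ in $\mathfrak A$ as the equivalence relation with a single class.

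Let $n\ge2$ bound the length of the original sentence. We use only two consequences of this: $\varphi$ has at most $n$ atoms, and for each conjunct, $m$ plus the number of constants of $\varphi$ is at most $n$.

The **colour** of $a\in A$ is the set of atoms of $\varphi$ of kind (i) that hold in $\mathfrak A$ when their variable, if any, is assigned $a$. The **profile** of an $E$-class is the set of colours of its elements. For each profile, **keep** $n$ classes with that profile, or all of them if there are fewer. Make sure that the classes of the constants are among those kept.

A **name** is a triple $(K,\tau,j)$, where $K$ is a kept class, $\tau$ is a colour occurring in $K$, and $j\in\{1,\dots,n^2\}$. We call $j$ the **tag** of the name. The names with first component $K$ form the **block** of $K$. Let $N$ be the set of all names.

Give each constant $c$ a name $\hat c$ with the class and colour of $c^{\mathfrak A}$, using different tags for different constants. Let $C$ be the set of these names.

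A **view** is a map $h\colon N\to A$ such that:

- **(V1)** $h(K,\tau,j)$ has colour $\tau$, and its class has the same profile as $K$;
- **(V2)** $h(\mu)$ and $h(\nu)$ are $E$-equivalent if and only if $\mu$ and $\nu$ are in the same block;
- **(V3)** $h(\hat c)=c^{\mathfrak A}$ for every constant $c$.

Views exist: send each $\hat c$ to $c^{\mathfrak A}$, and every other name $(K,\tau,j)$ to any element of $K$ of colour $\tau$.

**Lemma 2.** *Let $h$ be a view, let $X\supseteq C$ be a set of fewer than $n$ names, and let $j$ be a tag not used in $X$. For every $a\in A$ there are a name $\nu$ with tag $j$ and a view $h'$ such that $h'(\nu)=a$ and $h'$ agrees with $h$ on $X$.*

*Proof.* Let $L$ be the class of $a$, and let $P$ be its profile. We first arrange that $h$ maps some block into $L$.

By (V1) and (V2), $h$ maps the blocks of the kept classes of profile $P$ into pairwise distinct classes of profile $P$. Suppose $L$ is not among these. Then $\mathfrak A$ has more classes of profile $P$ than were kept, so $n$ were kept. One of their $n$ blocks is disjoint from $X$. Redefine $h$ on that block, sending each name to an element of $L$ of the required colour. The result is a view, because no other block is mapped into $L$.

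Now the block of some $K$ is mapped into $L$. By (V1), $K$ has profile $P$, so the colour $\tau$ of $a$ occurs in $K$. Thus $\nu=(K,\tau,j)$ is a name, and $\nu\notin X$. Change the value at $\nu$ to $a$. This changes neither the colour nor the class of that value, so the result is the required view. ∎

## 3. The finite structure

For $a_1,\dots,a_i\in A$, let $\operatorname{tp}(a_1,\dots,a_i)$ be the set of atoms of $\varphi$ whose variables are among $x_1,\dots,x_i$ and which hold in $\mathfrak A$ under $x_l\mapsto a_l$.

**Elements.** A **record** is a tuple
$$b=(\nu_1,\dots,\nu_i;\,T),\qquad 1\le i\le n,\quad \nu_1,\dots,\nu_i\in N,$$
such that $T=\operatorname{tp}(h(\nu_1),\dots,h(\nu_i))$ for some view $h$. Fix one such view and call it $h_b$. We put $\operatorname{name}(b)=\nu_i$, and say that $b$ **knows** the names $\nu_1,\dots,\nu_i$.

The domain $B$ of our structure $\mathfrak B$ is the set of all records. Interpret each constant $c$ by the record $(\hat c;\operatorname{tp}(c^{\mathfrak A}))$. Call all other records **ordinary**.

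**Relations.** Let $S$ be a set of ordinary records. A **leader** of $S$ is a member of $S$ that knows the names of all members of $S$. If $S$ has a leader, choose one, say $b$, and put $h_S=h_b$. Otherwise let $h_S$ be any view.

For every relation symbol $R$, including $E$, define
$$\mathfrak B\models R(b_1,\dots,b_r)\iff \mathfrak A\models R\big(h_S(\operatorname{name}(b_1)),\dots,h_S(\operatorname{name}(b_r))\big),\tag{2}$$
where $S$ is the set of ordinary records among $b_1,\dots,b_r$. Each tuple determines its own set $S$, so no conflicts arise.

By (V2), two records are $E$-related exactly when their names are in the same block. Hence $E^{\mathfrak B}$ is an equivalence relation.

**Size.** If $e$ classes are kept, then
$$|N|\le e\cdot2^n\cdot n^2\qquad\text{and}\qquad |B|\le n\cdot|N|^n\cdot2^n.$$
In general $e\le n2^{2^n}$, so $|B|\le2^{O(n2^n)}$. In part (b) we have $e=1$, so $|B|\le2^{O(n^2)}$.

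## 4. The structure is a model

**Proposition 3.** $\mathfrak B\models\varphi$.

*Proof.* Fix a conjunct (1). In its evaluation game, the players choose values for $x_1,\dots,x_m$ in order. Abelard chooses the universal variables and Eloise the existential ones. Eloise wins if $\psi$ holds at the end. She has a winning strategy in $\mathfrak A$, and we give her one in $\mathfrak B$.

Write $b_1,b_2,\dots$ for the moves in $\mathfrak B$, and put $\nu_l=\operatorname{name}(b_l)$. Eloise privately builds a play $a_1,a_2,\dots$ in $\mathfrak A$ that follows her winning strategy. After $i\ge k$ moves she also holds a view $h$ such that
$$h(\nu_l)=a_l\qquad\text{for all }l\le i.\tag{3}$$

*The first $k$ moves.* These are all Abelard's, so Eloise waits until he has made them. Let $S_0$ be the set of ordinary records among $b_1,\dots,b_k$. She sets $h=h_{S_0}$, and $a_l=h(\nu_l)$ for $l\le k$.

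*A later universal move $b_i$.* She sets $a_i=h(\nu_i)$ and keeps $h$.

*An existential move $i$.* Her strategy in $\mathfrak A$ supplies $a_i$. The names in $C$ and the names known to $b_1,\dots,b_{i-1}$ together use at most $|C|+(i-1)n<n^2$ tags. Let $j$ be a tag that they do not use.

Apply Lemma 2 to $h$, $j$, $a_i$ and $X=C\cup\{\nu_1,\dots,\nu_{i-1}\}$, noting that $|X|\le |C|+m-1<n$. This gives a name $\nu_i$ with tag $j$ and a new view $h$ satisfying (3). She plays
$$b_i=(\nu_1,\dots,\nu_i;\ \operatorname{tp}(a_1,\dots,a_i)),$$
which is a record by (3). By the choice of $j$,
$$b_i\text{ is ordinary, and none of }b_1,\dots,b_{i-1}\text{ knows }\nu_i.\tag{4}$$

*She wins.* At the end, $\mathfrak A\models\psi[a_1,\dots,a_m]$. It therefore suffices to show that each atom $\alpha$ of $\psi$ has the same truth value in the two plays.

Let $S$ be the set of ordinary records assigned to the variables of $\alpha$. Constants in $\alpha$ contribute no ordinary records, and every view sends $\hat c$ to $c^{\mathfrak A}$. So (2) gives
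$$\mathfrak B\models\alpha[b_1,\dots,b_m]\iff\mathfrak A\models\alpha[h_S(\nu_1),\dots,h_S(\nu_m)].\tag{5}$$
We check that the right-hand side is equivalent to $\mathfrak A\models\alpha[a_1,\dots,a_m]$.

- **Kinds (i) and (iv).** By (V1)–(V3), the right-hand side of (5) is unchanged if $h_S$ is replaced by any other view. Replace it by Eloise's final view and use (3).

- **Kind (ii).** Here $S=S_0$, and $h_{S_0}(\nu_l)=a_l$ for $l\le k$ by the choice of $a_1,\dots,a_k$.

- **Kind (iii).** Let $x_i$ be the innermost variable of $\alpha$, which is existential. By (4), $b_i\in S\subseteq\{b_1,\dots,b_i\}$. The record $b_i$ knows $\nu_1,\dots,\nu_i$, and by (4) no other member of $S$ knows $\nu_i$. So $b_i$ is the only leader of $S$, and $h_S=h_{b_i}$. By the definition of $h_{b_i}$,
$$\operatorname{tp}(h_S(\nu_1),\dots,h_S(\nu_i))=\operatorname{tp}(a_1,\dots,a_i),$$
which gives the claim for $\alpha$. ∎

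This proves both model bounds of Theorem 1.

## 5. Complexity

### Upper bounds

Guess a structure within the size bound $s$. Check that $E$, if present, is an equivalence relation, and evaluate $\varphi$. Arities and quantifier depth are at most $n$, so this takes time $s^{O(n)}$. That is doubly exponential in (a) and exponential in (b).

### Lower bounds

We use the standard torus tiling problem. An instance consists of a finite set $D$ of tiles, relations $H,V\subseteq D^2$, and a word $w_0\dots w_{r-1}\in D^r$. It asks for a map $t\colon\mathbb Z_M^2\to D$ with $t(i,0)=w_i$ for $i<r$ and, for all $i,j$,
$$(t(i,j),t(i+1,j))\in H,\qquad (t(i,j),t(i,j+1))\in V.$$
This problem is NExpTime-hard for $M=2^r$ and 2-NExpTime-hard for $M=2^{2^r}$, by [2, Theorem 6.1.2] and padding. Following [9, 3], we use equivalence classes to store long numbers.

Suppose that each element $x$ encodes a cell $(X(x),Y(x))\in\mathbb Z_M^2$. Suppose also that we can express $X(y)=X(x)$ and $X(y)=X(x)+1 \pmod M$, and likewise for $Y$. Then we have formulas $\mathrm{Same}(x,y)$, $\mathrm{Right}(x,y)$ and $\mathrm{Up}(x,y)$. They say that the cell of $y$ is, respectively, the cell of $x$, its right neighbour, or its upper neighbour.

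Take unary predicates $F_d$ for $d\in D$, and let $\theta$ be the conjunction of

$$\begin{aligned}
&\forall x\forall y\,\Big(\mathrm{Same}(x,y)\to\bigwedge\nolimits_{d\ne d'}\neg(F_d(x)\wedge F_{d'}(y))\Big),\\
&\forall x\exists y\,\Big(\mathrm{Right}(x,y)\wedge\bigvee\nolimits_{(d,d')\in H}(F_d(x)\wedge F_{d'}(y))\Big),\\
&\forall x\exists y\,\Big(\mathrm{Up}(x,y)\wedge\bigvee\nolimits_{(d,d')\in V}(F_d(x)\wedge F_{d'}(y))\Big),\\
&\exists y_0\dots\exists y_{r-1}\,\Big(\bigwedge\nolimits_{i<r}F_{w_i}(y_i)\wedge\bigwedge\nolimits_{i<r-1}\mathrm{Right}(y_i,y_{i+1})\Big).
\end{aligned}$$

In a model of $\theta$, the second and third conjuncts ensure that every cell is encoded and carries a tile. The first makes that tile unique. The tiles then respect $H$ and $V$, and a translation of the torus moves $w$ to the origin. Conversely, given a tiling, any structure that encodes all cells expands to a model of $\theta$. It remains to provide the encodings.

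*The case $M=2^r$.* Use $r$ unary predicates for the bits of each coordinate. Equality, order and successor on $r$-bit numbers have quantifier-free definitions of size $O(r^2)$. All atoms of $\theta$ are unary, so its negation normal form is in $\overline{\mathrm K}$.

*The case $M=2^{2^r}$.* Use $r$ unary predicates to give each element $u$ a position $p(u)\in\{0,\dots,2^r-1\}$. Add to $\theta$ the conjunct
$$\forall u\exists v\;\big(p(v)\equiv p(u)+1 \pmod{2^r}\big),$$
which makes every position occur. With a further unary predicate $U_X$, put
$$\beta(x,u):=\exists z\,\big(E(x,z)\wedge p(z)=p(u)\wedge U_X(z)\big).$$
Let $X(x)$ be the number whose bit at position $p(u)$ is 1 exactly when $\beta(x,u)$ holds. Then $X(y)=X(x)$ is expressed by $\forall u\,(\beta(x,u)\leftrightarrow\beta(y,u))$.

Adding 1 modulo $M$ leaves a bit unchanged exactly when some lower bit is 0. So $X(y)=X(x)+1$ is expressed by
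$$\forall u\,\Big(\big(\beta(x,u)\leftrightarrow\beta(y,u)\big)\leftrightarrow\exists v\,\big(p(v)<p(u)\wedge\neg\beta(x,v)\big)\Big).$$
Treat $Y$ in the same way, with a predicate $U_Y$. To encode all cells, take one class per cell with one element per position, and let $U_X$ and $U_Y$ spell out the coordinates.

Biconditionals are nested to bounded depth, so the negation normal form has polynomial size. Finally, as in [3], replace each literal $\pm E(x,z)$ by the equivalent formula $\exists z'\,(E(x,z')\wedge\pm E(z',z))$. Every atom is now of kind (i) or (iii), so the result is a single sentence of $\overline{\mathrm K}+E$.

This completes the proof of Theorem 1. ∎

## 6. Supplement: the optimal bound without $E$

A record stores up to $n$ full names. Storing residues modulo a small prime instead, as in perfect hashing [5], gives a smaller model.

**Proposition 4.** *The sentence $\varphi$ has a model of size $|N|\cdot(n\log|N|)^{O(n)}$. This is $2^{O(n\log n)}$ for $\overline{\mathrm{DK}}$ and $2^{2^n+O(n^2)}$ for $\overline{\mathrm{DK}}+E$.*

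The first of these bounds is that of [4], where it is shown to be optimal.

*Proof.* Number the names $1,\dots,|N|$. For a prime $q$, let $f_q(\nu)$ be the pair consisting of the tag of $\nu$ and the number of $\nu$ modulo $q$. Let $\Pi$ be the set of the first $\lceil n^2\log_2|N|\rceil$ primes. By Chebyshev's estimate, they are all $O(|\Pi|^2)$.

For any set of at most $n$ names, the product of the positive differences of their numbers is less than $|N|^{n^2}$. It therefore has fewer than $|\Pi|$ prime divisors. Hence $f_q$ is injective on that set for some $q\in\Pi$.

Redefine a record to be any tuple $b=(\nu,q,g_1,\dots,g_i;T)$ such that:

- $\nu\in N$, $q\in\Pi$ and $1\le i\le n$;
- $g_1,\dots,g_i\in\{1,\dots,n^2\}\times\mathbb Z_q$ and $g_i=f_q(\nu)$;
- $T$ is a set of atoms of $\varphi$.

The name of $b$ is $\nu$, and $b$ knows $\mu$ if $f_q(\mu)\in\{g_1,\dots,g_i\}$. The number of records is within the stated bound. Interpret each constant $c$ by some record with name $\hat c$.

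If $S$ has a leader, choose one, say $b=(\nu,q,g_1,\dots,g_i;T)$. Let $h_S$ be a view $h$ with the following property, if one exists.

> $(*)$ Let $\alpha$ be an atom of $\varphi$ with variables among $x_1,\dots,x_i$. Suppose each variable $x_l$ of $\alpha$ is given a name $\mu_l\in C\cup\operatorname{name}(S)$ with $f_q(\mu_l)=g_l$. Then $\alpha$ holds in $\mathfrak A$ under $x_l\mapsto h(\mu_l)$ if and only if $\alpha\in T$.

In all other cases let $h_S$ be any view. Define the relations by (2).

The names known to a record still use at most $n$ tags, so Eloise can choose $\nu_i$ as in Section 4. She then chooses $q\in\Pi$ with $f_q$ injective on $C\cup\{\nu_1,\dots,\nu_i\}$, and plays
$$b_i=\big(\nu_i,q,f_q(\nu_1),\dots,f_q(\nu_i);\ \operatorname{tp}(a_1,\dots,a_i)\big).$$

Only the verification for an atom $\alpha$ of kind (iii) changes. As before, $b_i$ is the only leader of $S$. Injectivity forces $\mu_l=\nu_l$ in $(*)$, so Eloise's own view satisfies $(*)$ by (3). Hence $h_S$ was chosen to satisfy $(*)$.

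For each variable $x_l$ of $\alpha$, the record $b_l$ either lies in $S$ or interprets a constant, so $\nu_l\in C\cup\operatorname{name}(S)$. We may therefore apply $(*)$ to $h_S$ with $\mu_l=\nu_l$. Together with (5), this shows that $\alpha$ has the same truth value in the two plays. ∎
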